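\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[total={6in,8.6in}]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Inertia in place of a cutoff]{Microscopic derivation of the Keller-Segel equation in two and three dimensions: inertia in place of a cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Keller-Segel equation on the torus, for every chemosensitivity and up to the blow-up time, from $N$ Langevin particles of mass $N^{-2a}$. The particles attract each other by the exact Coulomb force, with $a>0$ arbitrary in two dimensions and $0<a<1/2$ in three. In three dimensions we reach every $a<1$ with a cutoff that may be almost as small as $N^{-3}$. All but a polynomially small fraction of the particles stay polynomially close to their mean-field trajectories. We prove that this fails at $a=1$, because the particles bind in pairs.
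\end{abstract}

\maketitle

\section{Introduction}

The Keller-Segel equation \cite{KS} describes cells which diffuse and follow the gradient of a substance that they produce. It also describes self-gravitating Brownian particles \cite{CRS}. On the torus $\TT^d=\mathbb R^d/\mathbb Z^d$, $d\in\{2,3\}$, it reads
\begin{equation}\label{KS}
\partial_t\rho=\Delta\rho-\nabla\cdot((k*\rho)\rho),\qquad\rho(0,\cdot)=\rho_0 .
\end{equation}
Here $k=-\nabla V$ is the attractive Coulomb force: $\Delta V=\chi(\delta_0-1)$ and $\max V=0$, where $\chi>0$ is the chemosensitivity. Near the origin, $V$ differs by a smooth function from $\frac{\chi}{2\pi}\log|x|$ if $d=2$ and from $-\frac{\chi}{4\pi|x|}$ if $d=3$. Solutions may blow up in finite time.

The customary microscopic model is
\begin{equation}\label{first}
\dd X^i=F^i\dd t+\sqrt2\,\dd B^i,\qquad F^i:=\frac1N\sum_{j\ne i}k(X^i-X^j),\qquad i=1,\dots,N,
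\end{equation}
with independent Brownian motions $B^i$. In the plane and for $\chi<8\pi$, Ca\~nizares Garc\'ia and Pickl \cite{CP} compare its trajectories with the mean-field ones after cutting off the force at distance $N^{-\alpha}$, $\alpha<1/2$. Two-dimensional results without cutoff, for $\chi\le8\pi$ or part of this range, are due to Fournier and Jourdain \cite{FJ}, Bresch, Jabin and Wang \cite{BJW} and Tardy \cite{Ta}. In three dimensions the model \eqref{first} itself breaks down: by Feller's test, two such particles can collide and cannot then separate. The three-dimensional derivations known to us, such as \cite{HL,ORT}, all regularise the force.

System \eqref{first} is the zero-mass limit of Newton's equations with friction and noise, $\eps^2\ddot X^i=-\dot X^i+F^i+\sqrt2\dot B^i$. We show that a small mass $\eps^2$ can replace the cutoff. With $U^i:=\eps\dot X^i$, our \emph{microscopic} system is
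\begin{equation}\label{micro}
\dd X^i=\frac{U^i}{\eps}\dd t,\qquad
\dd U^i=\Big(\frac{F^i}{\eps}-\frac{U^i}{\eps^2}\Big)\dd t+\frac{\sqrt2}{\eps}\dd B^i,\qquad\eps=N^{-a}.
\end{equation}
We compare it with the independent \emph{mean-field trajectories}
\begin{equation}\label{mean}
\dd Y^i=(k*\rho_t)(Y^i)\dd t+\sqrt2\,\dd B^i,\qquad Y^i_0=X^i_0 .
\end{equation}

The two limits in \eqref{micro} have mostly been studied separately. The passage from the Vlasov-Poisson-Fokker-Planck equation to \eqref{KS} is treated in \cite{PS,CT}. At fixed mass, that kinetic equation has been derived from particles with a cutoff \cite{HLP}, without cutoff in two dimensions \cite{BJS,DJ}, and without cutoff in three dimensions for the repulsive force \cite{FW,JW}. Among the last four works, only \cite{DJ} allows Coulomb attraction. Simultaneous limits are known for regular forces \cite{WLW} and for systems without noise \cite{CC}. To our knowledge, Theorem~\ref{exact} is the first derivation of the three-dimensional Keller-Segel equation from point particles with the unmodified force.

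\medskip
\paragraph{\emph{Conditions on the chemosensitivity and the initial data}}
The constant $\chi>0$ is arbitrary and $\rho_0$ is a Lipschitz probability density. The $X^i_0$ have law $\rho_0$ and the $U^i_0$ are standard Gaussian. All these variables and the $B^i$ are independent. We denote by $T^*\in(0,\infty]$ the blow-up time of \eqref{KS}.

\medskip
\paragraph{\emph{Regularisation of the interaction force}}
A \emph{cutoff of size $N^{-\beta}$} replaces $k$ in \eqref{micro} by $k^N=-\nabla V^N$, where $V^N\le0$ is smooth and even, and
\[
V^N(x)=V(x)\ \text{ for }|x|\ge N^{-\beta},\qquad |k^N(x)|\le C_0(|x|+N^{-\beta})^{1-d}.
\]
Thus $\|V^N\|_\infty\le CN^\beta$ if $d=3$ and $\|V^N\|_\infty\le C\log N$ if $d=2$. For $d=3$ we call the cutoff \emph{attractive} if $x\cdot k^N(x)\le0$ and $V^N(x)\le-N^\beta/C_0$ for $|x|\le N^{-\beta}$. A smooth monotone truncation of $V$ from below is an example.

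\medskip
Section~\ref{results} states the results and Section~\ref{properties} collects basic properties of the equations. Section~\ref{prelim} shows that strong interactions occur only within small clusters. The theorems are proved in Sections~\ref{proofs} and~\ref{sharpproof}.

\medskip
\paragraph{\emph{Notation}}
We write $Z^i=(X^i,U^i)$ and $X^{ij}=X^i-X^j$, and $|x|$ is the distance of $x\in\TT^d$ to $0$. Constants $C$ never depend on $N$, which is always taken large. An event is \emph{negligible} if its probability is $O(N^{-\gamma})$ for every $\gamma$. We write $A\preceq B$ if, for all $\eta,\gamma>0$, we have $A\le N^\eta B+N^{-\gamma}$ for large $N$, uniformly in the labels, times and initial conditions involved. Such bounds may be summed over polynomially many terms.

\section{Main results}\label{results}

For $c>0$ let
\[
\mathcal G_c:=\Big\{\sup_{0\le t\le T}|X^i_t-Y^i_t|\le N^{-c}\ \text{ for all but at most $N^{1-c}$ labels $i$}\Big\}.
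\]

\begin{theorem}[Exact force]\label{exact}
Let $d=3$ and $0<a<1/2$, or $d=2$ and $a>0$. There is $c=c(d,a)>0$ such that, for every $T<T^*$ and all large $N$, with probability at least $1-N^{-c}$ the system \eqref{micro} without cutoff has no collision in $[0,T]$ and $\mathcal G_c$ holds.
\end{theorem}

\begin{theorem}[Smaller masses]\label{cut}
Let $d=3$, $0<a<1$ and $0<\beta<3$, or $d=2$ and $a,\beta>0$. Consider \eqref{micro} with a cutoff of size $N^{-\beta}$. There is $c=c(d,a,\beta)>0$ such that, for every $T<T^*$ and $\gamma>0$,
\[
\PP(\mathcal G_c)\ge1-N^{-\gamma}\quad\text{for all large }N.
\]
\end{theorem}

\begin{theorem}[Failure at $a=1$]\label{sharp}
Let $d=3$, $a=1$, $1<\beta<3$ and $\rho_0\equiv1$. Consider \eqref{micro} with an attractive cutoff of size $N^{-\beta}$. For all $T,\eta>0$,
\[
\PP\Big(\sup_{0\le t\le T}|X^1_t-Y^1_t|>N^{-\eta}\Big)\ge N^{-\eta}\quad\text{for all large }N.
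\]
In particular, the conclusion of Theorem~\ref{cut} is false for every $c>0$.
\end{theorem}

A heuristic count, as in Thomson's theory of recombination \cite{Th}, explains both thresholds in three dimensions. The attraction between two particles exceeds their thermal energy at distances below $1/N$, and $\eps$ is the distance over which friction stops a particle. If $\eps\gg1/N$, each particle has about $1/(N\eps)$ such encounters per unit time, and a fraction $1/(N\eps)$ of them ends in capture. So about $N^{2a-1}$ bound pairs form: none if $a<1/2$, and $o(N)$ if $a<1$.

We do not treat the exact force for $1/2\le a<1$, where bound clusters should keep shrinking. Also, Theorem~\ref{sharp} excludes every polynomial rate but does not assert that convergence itself fails. We have not optimised $c$.

The main difficulty is that the force is not square integrable, so Girsanov's theorem cannot be used to remove it. We therefore link two particles once their mutual force has become expensive to remove, and remove only the forces between different clusters. Inside a cluster we use just translation invariance and an energy bound. This shows that new links are rare and that clusters stay bounded. A time reversal then bounds the law of a close pair by its Gibbs weight, and shows that a small enough cutoff is never reached.

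Girsanov transformations acting on finitely many of the particles were used for a Keller-Segel system by Jabir, Talay and Toma\v sevi\'c \cite{JTT}. Dynamical clusters and their counting go back to Sinai \cite{Si} and Lanford \cite{La}, and marginals are estimated with Gibbs weights in \cite{BJS}. The comparison with \eqref{KS} follows the semigroup method of \cite{FLO,ORT}, applied in the variable $X+\eps U$ used for instance in \cite{CT}.

Propagation of chaos follows at once. For the statement, freeze the exact system at its first collision.

\begin{corollary}
In the setting of Theorem~\ref{exact} or Theorem~\ref{cut}, for $m\le N$,
\[
W_1\big(\mathcal L(X^1,\dots,X^m),\mathcal L(Y^1)^{\otimes m}\big)\le CmN^{-c},
\]
where $W_1$ is the Wasserstein distance for the uniform metric on paths over $[0,T]$. In particular, $\mathcal L(X^1_t,\dots,X^m_t)$ converges to $\rho_t^{\otimes m}$ for fixed $m$.
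\end{corollary}

\begin{proof}
By exchangeability $\PP(\sup_t|X^i_t-Y^i_t|>N^{-c})\le2N^{-c}$, and the torus is bounded.
\end{proof}

\section{Properties of solutions}\label{properties}

\subsection{Macroscopic equation}
Let $P_t=e^{t\Delta}$. We use the standard estimates
\begin{equation}\label{heat}
\|P_t\nabla\cdot J\|_\infty\le Ct^{-1/2}\|J\|_\infty,\qquad\|k*f\|_{C^{1/2}}\le C\|f\|_\infty .
\end{equation}
By contraction, the equation
\begin{equation}\label{mild}
\rho_t=P_t\rho_0-\int_0^tP_{t-s}\nabla\cdot(\rho_sE_s)\dd s,\qquad E_s:=k*\rho_s,
\end{equation}
has a unique maximal continuous solution on $[0,T^*)$, and $\|\rho_t\|_\infty\to\infty$ as $t\to T^*$ if $T^*<\infty$. Let $T<T^*$. Since $\|P_t\nabla\cdot J\|_{C^{1/2}}\le Ct^{-3/4}\|J\|_\infty$, the solution is bounded in $C^{1/2}$ on $[0,T]$. By the Schauder estimate, $E_t$ is Lipschitz uniformly in $t\le T$. Hence \eqref{mean} is well posed, and $Y^i_t$ has law $\rho_t$ by uniqueness for the linear Fokker-Planck equation.

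\subsection{Microscopic equations}
Without cutoff, \eqref{micro} has a unique solution until the minimal distance tends to zero, which is what we call a collision. With a cutoff the solution is global. From now on the force always has a cutoff.

For $S\subset\{1,\dots,N\}$, the \emph{isolated $S$-system} is \eqref{micro} for $i\in S$, with the sum in $F^i$ restricted to $j\in S$ and the factor $1/N$ retained. Let $\PP^S_z$ be its law when started from $z=(x,u)$. Translating all initial positions by the same vector translates all paths. The energy is
\[
H_S(z):=\frac12\sum_{i\in S}|u_i|^2+\frac1N\sum_{i<j\in S}V^N(x_i-x_j).
\]
Write $\bar z=(x,-u)$. The adjoint of the generator in $L^2(e^{-H_S})$ is its conjugate under $z\mapsto\bar z$. This gives the usual reversibility of the Langevin dynamics: for path functionals $\Phi\ge0$,
\begin{equation}\label{rev}
\int e^{-H_S(z)}\,\EE^S_z\Phi\big((Z_s)_{s\le t}\big)\dd z=\int e^{-H_S(z)}\,\EE^S_z\Phi\big((\bar Z_{t-s})_{s\le t}\big)\dd z .
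\end{equation}

\begin{lemma}[Length of the paths]\label{length}
Fix $n$. If $|S|\le n$ and $|u_i|\le2\log N$ for $i\in S$, then outside a $\PP^S_z$-negligible event every path $(X^i_t)_{t\le T}$ has length at most
\[
L:=\Big(\frac T\eps+\sqrt{T(1+\|V^N\|_\infty/N)}\Big)(\log N)^2 .
\]
\end{lemma}

\begin{proof}
Let $A=\sum_i\int_0^T|U^i|^2\dd t$. It\^o's formula gives
\[
A=d|S|T+\eps^2\big(H_S(Z_0)-H_S(Z_T)\big)+M_T,\qquad M_t=\sqrt2\,\eps\sum_i\int_0^tU^i\cdot\dd B^i .
\]
Here $\langle M\rangle_T=2\eps^2A$. The exponential supermartingale with parameter $1/(2\eps^2)$ shows that $M_T\le A/2+2\eps^2(\log N)^2$ with probability at least $1-e^{-(\log N)^2}$. In that case $A\le C(T+\eps^2(\log N)^2+\eps^2\|V^N\|_\infty/N)$. Each length is at most $\sqrt{TA}/\eps$.
\end{proof}

\section{Preliminary results}\label{prelim}

This section applies in three cases, each with its own exponent $\delta$:
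\begin{enumerate}[(A)]
\item $d=3$, $0<a<1$, $0<\beta<3$, $T$ fixed, $\lambda:=\max\{a,\frac{\beta-1}2\}<1$ and $\delta:=\frac{1-\lambda}{12}$;
\item $d=2$, $a,\beta>0$, $T$ fixed and $\delta:=\frac14$;
\item $d=3$, $a=1$, $1<\beta<3$, $0<\delta\le\frac14\min\{1,3-\beta\}$ and $T=N^{-4\delta}$.
\end{enumerate}
We set
\[
\theta:=N^{-\delta},\qquad q:=N^{-1-3\delta}.
\]

\subsection{Decoupling finitely many particles}
Consider the isolated $J$-system with any initial law, where $J$ may be all of $\{1,\dots,N\}$. Let $S_1,\dots,S_m\subset J$ be disjoint, with at most $n$ elements in total, $n$ fixed. For $i\in S_l$, let $f^i$ be the part of the force on $i$ exerted by $J\setminus S_l$. The \emph{decoupled system} consists of the isolated $S_l$-systems with the same joint initial law. We denote its expectation by $\EE^\otimes$.

\begin{lemma}\label{girs}
Let $\zeta\le T$ be a stopping time with $\sum_i\int_0^\zeta|f^i|^2\dd t\le C$. Let $\tilde Z$ agree with $(Z^i)_{i\in\bigcup S_l}$ up to time $\zeta$, and afterwards solve the decoupled equations driven by the $B^i$. For every path functional $0\le\Phi\le N^C$,
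\[
\EE\,\Phi(\tilde Z)\preceq\EE^\otimes\Phi\qquad\text{and}\qquad\EE^\otimes\Phi\preceq\EE\,\Phi(\tilde Z).
\]
\end{lemma}

\begin{proof}
Put $M_t=2^{-1/2}\sum_i\int_0^{t\wedge\zeta}f^i\cdot\dd B^i$ and $\dd\mathbb Q=e^{-M_T-\langle M\rangle_T/2}\dd\PP$. The process $\tilde Z$ solves the decoupled equations driven by $B^i_t+2^{-1/2}\int_0^{t\wedge\zeta}f^i\dd s$. By Girsanov's theorem it has the decoupled law under $\mathbb Q$. Now $M$ is a $\PP$-martingale and $M+\langle M\rangle$ is a $\mathbb Q$-martingale, and their bracket is bounded. So under both measures the event $|\log(\dd\mathbb Q/\dd\PP)|>(\log N)^{2/3}$ has probability at most $2\exp(-(\log N)^{4/3}/C)$. Both claims follow.
\end{proof}

\subsection{Links and clusters}
Define the \emph{cost} of a pair by
\[
c_{ij}(t):=\frac1{N^2}\int_0^t|k^N(X^{ij}_s)|^2\dd s .
\]
We say that $i$ and $j$ are \emph{linked} at time $t$ if $c_{ij}(t)\ge\theta$. There are no links at time $0$, and links are permanent. The connected components of this graph are the \emph{clusters}. A particle without links is \emph{free}. For $\emptyset\ne I\subset S$, we call $S$ \emph{attached to $I$} if every member of $S$ is joined to $I$ by links within $S$. When $|I|=1$ this means that $S$ is connected.

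\begin{lemma}\label{edge}
If $t\le T$ and $\omega:[0,t]\to\TT^d$ has length at most $2L$, then
\[
\int_{\TT^d}\min\Big\{1,\frac1{N^2\theta}\int_0^t|k^N(\omega_s+y)|^2\dd s\Big\}\dd y\preceq q .
\]
\end{lemma}

\begin{proof}
For $0<r<1/2$, the set of $y$ for which $\omega+y$ comes within distance $r$ of $0$ has volume at most $Cr^{d-1}(L+r)$. Using Fubini's theorem on its complement, we bound the integral by
\[
Cr^{d-1}(L+r)+\frac{CT}{N^2\theta}\int_{|x|>r}|x|^{2-2d}\dd x .
\]
In case (A), $L\preceq N^\lambda$, and $r=N^{-(2+\lambda)/3}$ gives $N^{-(4-\lambda)/3+\delta}=q$. In case (B), $L\preceq N^a$, and $r=N^{-a-2}$ gives $N^{-2+\delta}=q$. In case (C), $L\preceq NT$, and $r=1/N$ gives $T/(N\theta)=q$.
\end{proof}

\begin{lemma}\label{connect}
Fix $n$ and let $\emptyset\ne I\subset S$, $|S|\le n$. Let $\mathcal A(S,I)$ be the event that, for some $t\le T$, the set $S$ is attached to $I$ at time $t$ and all its paths have length at most $L$ on $[0,t]$. Uniformly in $x_I$ and in all velocities $u$,
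\[
\int\PP^S_{(x,u)}(\mathcal A(S,I))\,\dd x_{S\setminus I}\preceq q^{|S\setminus I|}.
\]
\end{lemma}

\begin{proof}
We use induction on $|S|$, the case $S=I$ being trivial. On $\mathcal A(S,I)$, let $t$ be the first time at which $S$ is attached to $I$, and regard $I$ as one vertex. Take a spanning forest of the links formed before $t$, complete it to a tree with links formed at $t$, and delete one of the added links. This splits $S$ into $S'\supset I$ and $S''\ne\emptyset$. At time $t$ the set $S'$ is attached to $I$, the set $S''$ is connected, and the first link between them appears.

Fix one of the finitely many such splittings and a label $j_0\in S''$. Apply Lemma~\ref{girs} to $S',S''$, with $\zeta$ the minimum of $T$ and the time of the first link between them. This is allowed, since $\sum_i\int_0^\zeta|f^i|^2\le n^3\theta$. It remains to estimate, in the decoupled system, the intersection of $\mathcal A(S',I)$, $\mathcal A(S'',\{j_0\})$ and a third event: some pair in $S'\times S''$ is linked at the last time $t'\le T$ at which all lengths are at most $L$.

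Write the initial positions in $S''$ as $y+x'_j$ with $x'_{j_0}=0$. For fixed noise, neither $t'$ nor the first two events depend on $y$. By Lemma~\ref{edge}, the third event holds on a set of $y$ of measure $\preceq q$. The first two events are independent, and by induction they contribute $q^{|S'\setminus I|}q^{|S''|-1}$.
\end{proof}

\subsection{Clusters in the full system}
Let $C_i(t)$ be the cluster of $i$ in the $N$-particle system, and let
\[
G^i_t:=\frac1N\sum_{j\notin C_i(t)}k^N(X^{ij}_t)
\]
be the force from outside that cluster. We write
\begin{equation}\label{OU}
U^i_t=O^i_t+\frac1\eps\int_0^te^{-(t-s)/\eps^2}F^i_s\dd s,
\end{equation}
where $O^i$ is a stationary Ornstein-Uhlenbeck process with unit variance. The event $\max_i\sup_{t\le T}|O^i_t|\ge\log N$ is negligible.

For constants $K$ and $\Lambda$, let $\sigma$ be the minimum of $T$ and the first time $t$ at which, for some $i$,
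\[
|C_i(t)|>K,\qquad\text{or}\qquad\int_0^t|G^i_s|^2\dd s\ge\Lambda,\qquad\text{or}\qquad|O^i_t|\ge\log N .
\]
Before $\sigma$ all velocities are at most $N^C$. A free particle has $F^i=G^i$, so \eqref{OU} and the Cauchy-Schwarz inequality give
\begin{equation}\label{speed}
|U^i_t|\le\log N+\sqrt{\Lambda/2}\le2\log N\qquad\text{if $i$ is free at time }t<\sigma .
\end{equation}

For disjoint sets with at most $n$ elements in total, let $\zeta(S_1,\dots,S_m)$ be the minimum of $\sigma$ and the first time at which some $S_l$ is linked to its complement. Before this time, for $i\in S_l$,
\[
f^i=G^i-\frac1N\sum_{j\in S_l\setminus C_i(t)}k^N(X^{ij}),
\]
and each $j$ occurs in the sum only while $c_{ij}<\theta$. Hence $\int|f^i|^2\le2\Lambda+2n^2\theta$, and \emph{Lemma~\ref{girs} applies with $\zeta=\zeta(S_1,\dots,S_m)$}.

\begin{proposition}\label{cluster}
Let $i_l\in S_l$, and let $0\le\Psi_t\le1$ depend on the paths $X^{i_1},\dots,X^{i_m}$ up to time $t$. Put
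\[
\|\Psi\|:=\sup_{\omega_1,\dots,\omega_m}\int\sup_{t\le T}\Psi_t(\omega_1+y_1,\dots,\omega_m+y_m)\,\dd y_1\cdots\dd y_m,
\]
the supremum being over paths of length at most $L$. Then
\[
\EE\Big[\sup_{t\le\zeta(S_1,\dots,S_m)}\Psi_t\,\one\{\text{every $S_l$ is connected at time }t\}\Big]\preceq\|\Psi\|\prod_lq^{|S_l|-1}.
\]
\end{proposition}

\begin{proof}
Pass to the decoupled system by Lemma~\ref{girs}. By Lemma~\ref{length} and the Gaussian tails of the initial velocities, we may assume that all lengths are at most $L$. Bound $\rho_0$ by a constant. Integration over the translations of the $m$ systems gives $\|\Psi\|$ and does not affect the events $\mathcal A(S_l,\{i_l\})$. Lemma~\ref{connect} bounds the remaining integrals.
\end{proof}

When we sum over the sets $S_l\ni i_l$, each additional member therefore contributes a factor $Nq=N^{-3\delta}$.

Fix $0<\nu<\delta$. Call a time $t$ \emph{regular} if
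\[
\#\{j:|X^{ij}_t|\le r\}\le N^{1+\nu}r^d\qquad\text{for all $i$ and all }r\ge N^{-1/d}.
\]
At regular times let
\[
\alpha_i(t):=\frac1N\sum_{j\notin C_i(t)}|k^N(X^{ij}_t)|\,\one\{|X^{ij}_t|\le N^{-1/d}\},
\]
and at all other times let $\alpha_i(t):=N^{2\beta}$.

\begin{proposition}[Measure of the exceptional sets]\label{good}
Let $\gamma>0$ and $K\ge(\gamma+2)/(3\delta)$. With probability at least $1-N^{-\gamma}$:
\begin{enumerate}[(i)]
\item no cluster has more than $K$ members at time $\sigma$;
\item at most $N^{1-\delta}$ particles are not free at time $\sigma$;
\item $\int_0^\sigma\alpha_i^2\dd t\le CN^{\nu-\delta}$ for every $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If this fails, we can join clusters that existed just before $\sigma$, one at a time, to obtain a set $S$ with $K<|S|\le2K$ that is connected at time $\sigma=\zeta(S)$. By Proposition~\ref{cluster} with $\Psi=1$, this has probability $\preceq N(Nq)^K\le N^{-\gamma-1}$. From now on we work on the event (i), and $p$ is a large fixed integer.

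(ii) By Proposition~\ref{cluster}, the expected number of $p$-tuples of distinct clusters at time $\sigma$, each with between $2$ and $K$ members, is $\preceq(N\cdot Nq)^p$. If (ii) fails, there are at least $N^{(1-\delta)p}/C$ such tuples. So the failure has probability $\preceq N^{-2\delta p}$.

(iii) Fix $t$, $i$ and $r\ge N^{-1/d}$. Use the functional that equals $\prod_{l\le p}\one\{|X^{ij_l}_t|\le r\}$ at time $t$ and $0$ at other times. Its norm is at most $Cr^{dp}$. On $\{t<\sigma\}$, count the tuples $(j_1,\dots,j_p)$ of particles within distance $r$ of $i$ such that $i,j_1,\dots,j_p$ lie in distinct clusters. Their expected number is $\preceq(Nr^d)^p$. If more than $2^{-d}N^{1+\nu}r^d$ particles lie within that distance, there are at least $(N^{1+\nu}r^d)^p/C$ such tuples. As $p$ is arbitrary, this event is negligible.

Summing over $i$ and dyadic $r$, we find that the event that $t<\sigma$ and $t$ is not regular is negligible, uniformly in $t$. By Fubini's theorem and Markov's inequality, outside a negligible event the irregular times before $\sigma$ have measure at most $N^{-4\beta-1}$. They contribute at most $1/N$ to (iii).

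At regular times $\alpha_i$ has at most $N^\nu$ terms. By the Cauchy-Schwarz inequality it is enough to prove
\begin{equation}\label{costsum}
\sum_j\frac1{N^2}\int_0^\sigma|k^N(X^{ij}_t)|^2\one\{j\notin C_i(t)\}\dd t\le C\theta .
\end{equation}
The members of $C_i(\sigma)$ contribute at most $K\theta$. Any other cluster $S$ at time $\sigma$ contributes at most $K\theta\xi_S$, where $\xi_S:=\max_{j\in S}c_{ij}(\sigma)/\theta\le1$. By Lemma~\ref{edge}, the functional $\Psi_t=\prod_{l\le p}\min\{1,c_{ij_l}(t)/\theta\}$ has norm $\preceq q^p$. Hence
\[
\EE\Big[\one_{\rm(i)}\sum_{S_1,\dots,S_p\text{ distinct}}\xi_{S_1}\cdots\xi_{S_p}\Big]\preceq(Nq)^p .
\]
If $\sum_S\xi_S\ge p$, the sum inside the expectation is at least $p!$. So \eqref{costsum} holds for all $i$, with $C=K(p+1)$, except with probability $\preceq N^{1-3\delta p}$. We conclude by taking $p$ large.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

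\subsection{Proof of Theorem~\ref{cut}}
We are in case (A) or (B). Set
\[
\Lambda:=1+2T\sup_{t\le T}\|E_t\|_\infty^2,\qquad\kappa:=\frac{\min\{a,\beta,\delta\}}{20},\qquad R:=N^{-\kappa},\qquad\nu:=\frac\kappa4 .
\]
Thus $\eps$, $N^{-\beta}$ and $N^{-\delta}$ are at most $R^{20}$. We work on the event of Proposition~\ref{good}, applied with $\gamma+1$, and discard negligible events.

Let $g$ be the heat kernel on $\TT^d$ at time $R^2$ and let $k_R=k*g$. Then $\|g\|_{H^5}+\|k_R\|_{C^1}\le CR^{-7}$. From $|k|\le C|x|^{1-d}$, $|\nabla k|\le C|x|^{-d}$ and $N^{-\beta}\le R$ we have the usual mollification bound
\begin{equation}\label{moll}
|k^N(x)-k_R(x)|\le CR|x|^{-d}.
\end{equation}
The points $\hat X^i:=X^i+\eps U^i$ satisfy $\dd\hat X^i=F^i\dd t+\sqrt2\,\dd B^i$. Define
\[
\rho^N_t:=\frac1N\sum_{i\text{ free at time }t}g(\cdot-\hat X^i_t),\qquad b_t:=k*\rho^N_t .
\]

\emph{Step 1: The force.} We claim that
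\begin{equation}\label{force}
|G^i_t-b_t(X^i_t)|\le C\big(R^{1/2}+\alpha_i(t)\big)\qquad\text{for all $i$ and }t<\sigma .
\end{equation}
At irregular times this holds because $|G^i|+|b|\le CN^{2\beta}$. At regular times we first replace $k^N$ by $k_R$ in $G^i$. By \eqref{moll} and a decomposition into dyadic shells, the particles at distance more than $N^{-1/d}$ cause an error at most $CN^\nu R\log N$. The closer ones cause an error at most $\alpha_i+CN^{\nu-1}R^{-7}$. Next we let the sum run over the free particles and replace $X^j$ by $\hat X^j$. By (i), (ii) and \eqref{speed}, this costs at most $CR^{-7}(N^{-\delta}+\eps\log N)$. This proves \eqref{force}.

\medskip
\emph{Step 2: The equation for $\rho^N$.} By \eqref{force} and \eqref{speed}, a free particle has $G^i=b(\hat X^i)+A^i_1+A^i_2$ with $|A^i_1|\le CR^{1/2}$ and $|A^i_2|\le C\alpha_i$. It\^o's formula gives, for $t<\sigma$,
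\begin{equation}\label{ito}
\rho^N_t=\EE\rho^N_0+\int_0^t\big(\Delta\rho^N_s-\nabla\cdot(\rho^N_sb_s+J_s)\big)\dd s+Q_t,
\end{equation}
where
\[
J(x):=\frac1N\sum_{i\text{ free}}\big(b(\hat X^i)-b(x)+A^i_1\big)g(x-\hat X^i)
\]
and, with $\tau_i$ the time of the first link of $i$,
\begin{align*}
Q_t:={}&\rho^N_0-\EE\rho^N_0-\frac{\sqrt2}N\sum_i\int_0^{t\wedge\tau_i}\nabla g(\cdot-\hat X^i)\cdot\dd B^i\\
&-\frac1N\sum_i\int_0^{t\wedge\tau_i}\nabla g(\cdot-\hat X^i)\cdot A^i_2\,\dd s-\frac1N\sum_{i:\,\tau_i\le t}g(\cdot-\hat X^i_{\tau_i}).
\end{align*}
By the Burkholder-Davis-Gundy inequalities in Hilbert space, the supremum over $t\le T$ of the $H^4$ norm of the first line has $L^p(\PP)$ norm at most $C_pN^{-1/2}R^{-7}$, for every $p$. So it is at most $R$ outside a negligible event. By (iii) and (ii), the $H^4$ norm of the second line is at most $CR^{-7}(N^{(\nu-\delta)/2}+N^{-\delta})$. Hence
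\[
\sup_{t<\sigma}\|Q_t\|_{H^4}\le CR .
\]
Moreover $|x|^{1/2}g(x)\le CR^{1/2}(g*g)(x)$, so \eqref{heat} yields
\[
\|J\|_\infty\le CR^{1/2}(1+\|\rho^N\|_\infty)\|\rho^N\|_\infty .
\]

\emph{Step 3: Comparison with $\rho$.} Duhamel's formula turns \eqref{ito} into
\[
\rho^N_t=P_t\EE\rho^N_0-\int_0^tP_{t-s}\nabla\cdot(\rho^N_sb_s+J_s)\dd s+Q_t+\int_0^tP_{t-s}\Delta Q_s\dd s .
\]
The last two terms are at most $CR$ in $L^\infty$, since $H^2\subset L^\infty$. Also $\EE\rho^N_0=P_{R^2+\eps^2/2}\rho_0$ is within $CR$ of $\rho_0$. Put $e(t)=\|\rho^N_t-\rho_t\|_\infty$ and subtract \eqref{mild}. If $t<\sigma$ and $e\le1$ on $[0,t)$, we obtain
\[
e(t)\le CR^{1/2}+C\int_0^t(t-s)^{-1/2}e(s)\dd s .
\]
The singular Gr\"onwall lemma then gives $e\le CR^{1/2}$ on $[0,t]$. Since $e$ is right-continuous, this bound holds on all of $[0,\sigma)$. With \eqref{force} we get
\begin{equation}\label{final}
|G^i_t-E_t(X^i_t)|\le C\big(R^{1/2}+\alpha_i(t)\big)\qquad\text{for all $i$ and }t<\sigma .
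\end{equation}
By (iii), $\int_0^\sigma|G^i|^2<\Lambda$ for all $i$. Together with (i) and the bound on the $O^i$, this shows that $\sigma=T$.

\medskip
\emph{Step 4: The trajectories.} If $i$ is free at time $T$, then, lifting the paths to $\mathbb R^d$,
\[
X^i_t-Y^i_t=\eps(U^i_0-U^i_t)+\int_0^t\big(G^i_s-E_s(Y^i_s)\big)\dd s .
\]
As $E$ is Lipschitz, \eqref{speed}, \eqref{final}, (iii) and Gr\"onwall's lemma give $\sup_{t\le T}|X^i_t-Y^i_t|\le CR^{1/2}$. By (ii), the theorem follows with $c=\kappa/3$. \qed

\subsection{Proof of Theorem~\ref{exact}}
We take a cutoff with $\beta=2$ if $d=3$ and $\beta=a+3$ if $d=2$, and keep $\sigma$ as above with $\gamma=1$. Then $\sigma=T$ and $\mathcal G_c$ hold with probability at least $1-1/N$. We shall show that, except with polynomially small probability, no pair reaches the distance $N^{-\beta}$ up to time $\sigma$. On that event the process solves the equations without cutoff, and the theorem follows after decreasing $c$.

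For $d=3$, let $\mathcal O$ be the condition that every pair other than $\{1,2\}$ is at distance at least $1/N$. For $d=2$ no condition is imposed.

\begin{proposition}[Law of a close pair]\label{gibbs}
Let $\{1,2\}\subset I$, $|I|\le4$, $t\le T$ and $0\le\varphi\le N^C$. Then
\[
\EE\big[\varphi(Z^I_t)\one_{\mathcal O}(Z_t)\one_{t<\sigma}\big]\preceq\int\varphi(z_I)\exp\Big(-\frac{V^N(x_1-x_2)}N-\sum_{i\in I}\frac{|u_i|^2}2\Big)\dd z_I .
\]
\end{proposition}

\begin{proof}
Let $S$ be the union of the clusters that meet $I$ at time $t$. On $\{t<\sigma\}$ we have $|S|\le4K$ and $t<\zeta(S)$, and $S$ is attached to $I$. For each possible $S$, keep $\mathcal O$ only for pairs in $S$ and pass to the isolated $S$-system by Lemma~\ref{girs}. By Lemma~\ref{length} we may require all lengths on $[0,t]$ to be at most $L$.

The initial density is at most $Ce^{-H_S}$, since $V^N\le0$. The lengths and the costs $c_{ij}(t)$ are unchanged by reversing time on $[0,t]$. By \eqref{rev}, the contribution of $S$ is therefore
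\[
\preceq\int e^{-H_S(z)}\varphi(z_I)\one_{\mathcal O}(z)\,\PP^S_{\bar z}(\mathcal A(S,I))\dd z .
\]
Under $\mathcal O$, all potential terms of $H_S$ except that of $\{1,2\}$ are bounded uniformly in $N$. We drop them, integrate over $x_{S\setminus I}$ by Lemma~\ref{connect}, and then integrate over $u_{S\setminus I}$. This gives the claimed integral times $q^{|S\setminus I|}$. Finally, $\sum_Sq^{|S\setminus I|}\le C$.
\end{proof}

Since velocities are at most $N^C$ before $\sigma$, the proposition also applies to functions of polynomial growth in the velocities. Fix a smooth $\psi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\medskip
\emph{Case $d=2$.} The function $\Phi=\sum_{i<j}\psi(N^\beta|X^{ij}|)$ is at least $1$ when the cutoff is reached, and $\EE\Phi_0\le CN^{2-2\beta}$. Here $V^N/N$ is bounded, so Proposition~\ref{gibbs} gives
\[
\EE\int_0^\sigma|\dot\Phi_t|\dd t\preceq N^2\cdot\frac{N^\beta}\eps\cdot N^{-2\beta}=\frac1N .
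\]
So the cutoff is reached by time $\sigma$ with probability $\preceq1/N$.

\medskip
\emph{Case $d=3$.} The Gibbs weight is now huge at short distances, so we also control the energy of the pair. Choose $A$ with $V(x)\ge-A/|x|$ and put
\[
W^{ij}:=U^i-U^j,\qquad h_{ij}:=\frac{|W^{ij}|^2}4+\frac{V^N(X^{ij})}N .
\]
Then $h_{ij}\le-A$ implies $|X^{ij}|\le1/N$. Let $D$ be the second smallest of the distances $|X^{ij}|$, $i<j$. Let $\tau$ be the first time at which
\[
\min h_{ij}\le-A-1,\qquad\text{or}\qquad D\le N^{-1},\qquad\text{or}\qquad\min|X^{ij}|\le N^{-2}.
\]
At time $\tau$ the function
\[
\Phi:=\sum_{i<j}\psi(h_{ij}+A+2)+\psi(ND)+\sum_{i<j}\psi(N^2|X^{ij}|)
\]
is at least $1$. It is at most three times the number of pairs within distance $2/N$, so $\EE\Phi_0\le C/N$. We now bound the expected drift of its three terms on $\{t<\tau\wedge\sigma\}$. There, every pair except the closest one is at distance more than $1/N$, so Proposition~\ref{gibbs} applies to the closest pair.

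With $x=x_1-x_2$ and $w=u_1-u_2$, the Gibbs weight of that pair is $e^{-|u_1+u_2|^2/4}e^{-h}$. Using $h$ as radial variable, we find for $|x|\ge N^{-2}$ and $p=0,1,2$
\begin{equation}\label{shell}
\int(1+|w|)^pe^{-h}\one_{h\ge-A-1}\dd w\le C\Big(1+\frac1{N|x|}\Big)^{(p+1)/2}.
\end{equation}
The integral of the right side over $|x|\le2/N$ is at most $CN^{-3}$.

For the first term, the mutual force cancels in It\^o's formula:
\[
\dd h_{ij}=\frac{6-|W^{ij}|^2}{2\eps^2}\dd t+\frac{W^{ij}}{2\eps N}\cdot\sum_{l\ne i,j}\big(k^N(X^{il})-k^N(X^{jl})\big)\dd t+\frac{W^{ij}\cdot\dd(B^i-B^j)}{\sqrt2\,\eps}.
\]
The drift of $\psi(h_{ij}+A+2)$ is thus bounded by
\[
C\,\one\{-A-1\le h_{ij}\le-A\}\Big(\frac{1+|W^{ij}|^2}{\eps^2}+\frac{|W^{ij}|}{\eps N}\sum_{l\ne i,j}\big(|k^N(X^{il})|+|k^N(X^{jl})|\big)\Big).
\]
By Proposition~\ref{gibbs} with two or three particles, \eqref{shell} and $\|k^N\|_1\le C$, its expectation is $\preceq\eps^{-2}N^{-3}$. The sum over pairs is $\preceq1/(N\eps^2)$.

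The second term is locally Lipschitz in time. Its derivative vanishes unless the closest pair and a second pair $\{l,l'\}$ are both within distance $2/N$, and it is then at most $CN\eps^{-1}|W^{ll'}|$. There are at most $N^4$ choices of the two pairs. For each choice the Gibbs integral of $|W^{ll'}|$ over this set is at most $CN^{-6}$ by \eqref{shell}, whether or not the pairs share a particle. The total is $\preceq1/(N\eps)$.

In the third term, each derivative is at most $CN^2\eps^{-1}|W^{ij}|\one\{N^{-2}\le|X^{ij}|\le2N^{-2}\}$. By \eqref{shell} with $p=1$, the total is $\preceq N^2\cdot N^2\eps^{-1}\cdot N^{-6}\cdot N=1/(N\eps)$.

Altogether,
\[
\PP(\tau\le\sigma)\le\EE\,\Phi_{\tau\wedge\sigma}\preceq\frac1{N\eps^2}=N^{2a-1},
\]
which is polynomially small because $a<1/2$. \qed

\section{Proof of Theorem~\ref{sharp}}\label{sharpproof}

Here $\rho\equiv1$ and $Y^i=X^i_0+\sqrt2B^i$. We may assume $\eta\le1$. We place ourselves in case (C) with $\delta\le\eta/5$, since it suffices to prove the claim on the shorter interval given by $T=N^{-4\delta}$.

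Take $\Lambda=1$, $\nu=\delta/2$ and $\gamma=3$ in Proposition~\ref{good}. Summing over dyadic shells gives $|G^i|\le C(N^\nu+\alpha_i)$. On the event of that proposition we thus have $\int_0^\sigma|G^i|^2\le C(N^{2\nu}T+N^{\nu-\delta})<1$. Hence $\PP(\sigma<T)\le2N^{-3}$.

Let $\mathcal B$ be the set of paths of the pair $\{1,2\}$ with
\[
c_{12}(T/2)\ge2\theta\qquad\text{and}\qquad|X^{12}_t|\le1/N\ \text{ for all }t\in[T/2,T].
\]

\begin{lemma}[Capture]\label{capture}
For the isolated pair with our initial law, $T/N\preceq\PP^{\{1,2\}}(\mathcal B)$.
\end{lemma}

\begin{proof}
Use the time $s=N^2t$ and the variables $x=NX^{12}$, $w=U^1-U^2$, so that $x$ lives on the torus of side $N$. With $V_*(x)=V^N(x/N)/N$, $k_*=-\nabla V_*$ and a standard Brownian motion $B$,
\[
\dd x=w\,\dd s,\qquad\dd w=(2k_*(x)-w)\dd s+2\,\dd B,\qquad c_{12}=\int|k_*(x)|^2\dd s .
\]

\emph{Step 1: A deep pair stays bound.} Fix $r_0<1$ such that $x\cdot k_*\le-8$ for $N^{1-\beta}\le|x|\le r_0$. The function $\Theta=V_*(x)+\frac14|w|^2+\frac14x\cdot w+\frac18|x|^2\ge V_*(x)$ satisfies
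\[
\dd\Theta=\big(3-\tfrac14|w|^2+\tfrac12x\cdot k_*\big)\dd s+\big(w+\tfrac12x\big)\cdot\dd B .
\]
For $|x|\le r_0$, the drift of $e^{\Theta/8}$ is therefore at most $\frac18e^{\Theta/8}(4-\frac18|w|^2+\frac12x\cdot k_*)$. Since the cutoff is attractive, this can be positive only if $|x|\le N^{1-\beta}$ and $|w|^2\le32$, and then it is at most $C\exp(-N^{\beta-1}/(8C_0))$.

We have $\Theta\ge-C/r_0$ on $|x|=r_0$, while $\Theta\le1-1/(Cr_1)$ on
\[
\mathcal D:=\{r_1\le|x|\le2r_1,\ |w|\le1\}.
\]
Fix $r_1$ small enough. By optional stopping, a pair started in $\mathcal D$ keeps $|x|<r_0$ for a time $N^2$ with probability at least $1/2$.

\medskip
\emph{Step 2: Reaching $\mathcal D$.} For integers $0\le m\le N^2T/2-1$, let $\mathcal E_m$ be the event that $|x(m)|\ge1$, that $(x,w)(m+1)\in\mathcal D$, and that the cost at time $m+1$ lies in $[2\theta,C_1]$. We claim that $N^{-3}\preceq\PP^{\{1,2\}}(\mathcal E_m)$ for a suitable constant $C_1$. By Lemma~\ref{girs}, stopped when the cost reaches $C_1+1$, it suffices to prove this for the motion without force.

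That motion is stationary and reversible, and $\mathcal D$ has probability at least $N^{-3}/C$. So we must show that, started anywhere in $\mathcal D$, it has $|x(1)|\ge1$ and a cost in $[2\theta,C_1]$ at time $m+1$, with probability bounded below.

First start from $|x|\ge r_2$, $|w|\le1$. For $s\ge1$ the density of $x(s)$ is at most $C(s^{-3/2}+N^{-3})$, and $w(s)$ has bounded moments. H\"older's inequality with exponents $5$ and $5/4$ gives
\[
\EE\int_{s_0}^{N^2}\big(|w|\one_{|x|\le2}+|k_*|^2\one_{|x|\ge1}\big)\dd s\le C\big(s_0^{-1/5}+N^{-2/5}\big).
\]
Choose $s_0$ large and then $r_2$ large. With probability at least $1/2$, this integral is less than $1$ and $|x|\ge2$ on $[0,s_0]$. The path then cannot cross from $|x|=2$ to $|x|=1$, and its cost up to time $N^2$ is bounded.

Now start from $\mathcal D$. The Gaussian process $w$ has full support among continuous paths with its initial value, and $\mathcal D$ is compact. So with probability bounded below, $r_1/2\le|x|\le2r_2$ on $[0,1]$, $|x(1)|\ge r_2$ and $|w(1)|\le1$. The cost of this first piece lies between two positive constants. The Markov property proves the claim.

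\medskip
\emph{Step 3: Summation.} By Steps 1 and 2, the event that $\mathcal E_m$ occurs and $|x|<r_0$ on $[m+1,N^2T]$ has probability at least $N^{-3-o(1)}$. These events are disjoint and contained in $\mathcal B$, and there are $\lfloor N^2T/2\rfloor$ of them.
\end{proof}

We return to the full system. Let $\zeta=\zeta(\{1,2\})$ and let $\tilde Z$ be the pair process of Lemma~\ref{girs}. By Lemmas~\ref{girs} and~\ref{capture},
\begin{equation}\label{lower}
\PP(\tilde Z\in\mathcal B)\ge N^{-1-4\delta-o(1)}.
\end{equation}
Let $\mathcal N$ be the event that $\{1,2\}$ is linked to another particle by time $\sigma$. We claim that
\begin{equation}\label{third}
\PP(\{\tilde Z\in\mathcal B\}\cap\mathcal N)\preceq q\cdot Nq=N^{-1-6\delta}.
\end{equation}
On $\mathcal N$, one of the two particles is linked at time $\zeta$ to a cluster $S'$ that existed just before $\zeta$ and is disjoint from $\{1,2\}$. By symmetry we may take it to be particle $1$.

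If $1$ and $2$ are linked at time $\zeta$, then $\{1,2\}\cup S'$ is connected at that time. Proposition~\ref{cluster}, summed over $S'$, gives the bound in \eqref{third}.

Otherwise $1$ and $2$ were free before $\zeta$, and $\tilde Z\in\mathcal B$ requires a further cost of at least $\theta$ after $\zeta$. By the strong Markov property and \eqref{speed}, this has conditional probability at most $\pi(Z^1_\zeta,Z^2_\zeta)$, where
\[
\pi(z):=\one\{|u_1|,|u_2|\le2\log N\}\,\PP^{\{1,2\}}_z(c_{12}(T)\ge\theta).
\]
By Lemmas~\ref{length} and~\ref{connect}, $\int\pi\,\dd x_2\preceq q$. Put $S=\{1\}\cup S'$. On the event considered, $\zeta\le\zeta(S,\{2\})$, the time $\zeta$ is that of the first link of $1$ within $S$, and $S$ is connected at that time. Apply Lemma~\ref{girs} to $S$ and $\{2\}$. In the decoupled system this link time does not depend on particle $2$, so integration over its initial position gives a factor $q$. By Lemmas~\ref{length} and~\ref{connect}, the connectedness of $S$ gives $q^{|S'|}$. Summing over $S'$ proves \eqref{third}.

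If $\sigma=T$ and $\mathcal N$ does not occur, then $\tilde Z=(Z^1,Z^2)$ on $[0,T]$. By \eqref{lower} and \eqref{third}, with probability at least $N^{-1-4\delta-o(1)}$ we have $C_1(T/2)=\{1,2\}$ and $|X^{12}_T|\le1/N$. These events are disjoint for different partners of $1$. So with probability at least $N^{-4\delta-o(1)}$, the cluster $C_1(T/2)$ is a pair $\{1,j\}$ and $|X^{1j}_T|\le1/N$.

Say that $i$ \emph{deviates} if $|X^i_T-Y^i_T|>N^{-\eta}$. If on the last event neither $1$ nor $j$ deviates, then $|Y^1_T-Y^j_T|\le3N^{-\eta}$. The label $j$ is known at time $T/2$, and the later Brownian increments are independent of the past. So this has probability at most $C(N^{-\eta}/\sqrt T)^3\le CN^{-9\delta}$. Hence $1$ or its partner deviates with probability at least $N^{-4\delta-o(1)}$. Each particle is the partner of at most one other, so exchangeability gives
\[
2\,\PP(1\text{ deviates})\ge N^{-4\delta-o(1)}\ge2N^{-\eta}.
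\]
Finally, the conclusion of Theorem~\ref{cut} would give $\PP(\sup_t|X^1_t-Y^1_t|>N^{-c})\le2N^{-c}$, which contradicts this bound for $\eta<c$. \qed

\end{document}
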